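\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\widehat{\mathbb{C}}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\JJcrit}{\mathcal{J}_{\mathrm{crit}}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\inter}{int}
\newcommand{\edge}[1]{\overset{#1}{\;\relbar\joinrel\relbar\joinrel\relbar\;}}

\title{Buried Julia components of any period:\\ least degree and encoding by arbitrary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Godillon found cubic rational maps in which the Julia set of $1/(z-1)^2$ is a buried component. We determine all quadratic maps that occur as return maps of periodic buried components of cubic maps. They include every quadratic polynomial with connected Julia set and no parabolic or Siegel cycle. More generally we compute the least degree in which an indecomposable map can be buried, over all periods. For maps of degree $d$ the optimal uniform bound is $3d-2$, and for polynomials it is $2d-1$.

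The construction applies to any weighted dynamical tree. We prove that an expanding tree encodes the Julia components of a hyperbolic rational map if and only if it is unobstructed, with no condition at its branch points.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $g$ be a rational map of degree at least $2$ on $\CC$. The connected components of its Julia set $J(g)$ are its Julia components, and those of $\CC-J(g)$ are its Fatou domains. A Julia component is \textbf{buried} if no Fatou domain has a boundary point on it.

McMullen \cite{McM} found buried Jordan curves in degree $5$ and asked about lower degrees. Godillon \cite{God} answered with a family of cubic maps, the Persian carpets. Their buried components include uncountably many points, uncountably many Jordan curves, and a quasiconformal copy of the Julia set of
$$\widehat f:z\mapsto\frac1{(z-1)^2}.$$
One may then ask which maps can take the place of $\widehat f$, and in which degree.

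Let $f$ be a rational map of degree $d\geqslant2$ whose Julia set is connected and different from $\CC$. We say that $g$ \textbf{buries} $f$ with period $p$ if $g$ has a buried Julia component $K$ of exact period $p$, and there is a quasiconformal homeomorphism $\varphi$ of $\CC$ such that $\varphi(J(f))=K$ and $\varphi\circ f=g^p\circ\varphi$ near $J(f)$. Wang and Yang \cite{WY} proved that $f$ can be buried if and only if it has no parabolic basin and no Siegel disk. We call such a map \textbf{admissible}. They obtain period $1$ and degree at most $7d-2$, or $4d+4$ for a polynomial. They also give cubic examples for centers of the family $1+a/z^2$. Cui and Peng \cite{CP} constructed cubic maps with arbitrarily many cycles of components other than points and Jordan curves.

Our first result says exactly which quadratic maps can replace $\widehat f$ in degree $3$.

\begin{thm}\label{ThmCubic}
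An admissible quadratic rational map $f$ is buried by a cubic map if and only if at most one of its attracting cycles has period greater than $1$. In particular every admissible quadratic polynomial is buried by a cubic map. The cubic map can be chosen to have buried Julia components of three types:
\begin{itemize}
\item uncountably many points;
\item uncountably many Jordan curves;
\item a periodic quasiconformal copy of $J(f)$ and its iterated preimages.
\end{itemize}
If $f$ has two attracting cycles of period greater than $1$, then it is buried by a quartic map, and no cubic map buries any iterate of $f$.
\end{thm}

Thus a buried component of a cubic map can be an arc, a basilica or a rabbit. Taking polynomials with a Cremer point, it can fail to be locally connected, and it can have positive area \cite{BC}.

Theorem \ref{ThmCubic} is a case of a result in all degrees. An admissible map is \textbf{centered} if its Fatou domains have Riemann coordinates in which it reads $z\mapsto z^k$ from each domain onto its image. By a standard surgery, every admissible map is quasiconformally conjugate near its Julia set to a centered map, its centered model (see \cite{McM}, \cite[Theorem VI.5.1]{CG}, \cite[\S2]{WY}). We call $f$ \textbf{indecomposable} if its centered model is not a composition of two rational maps of degree at least $2$. This is automatic when $d$ is prime. If $f$ has $n$ attracting cycles, super-attracting ones included, put
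$$\nu(f)=\begin{cases}n&\text{if $f$ has no attracting fixed point,}\\ \max\{1,n-1\}&\text{otherwise.}\end{cases}$$

\begin{thm}\label{ThmDegree}
Let $f$ be admissible of degree $d$.
\begin{description}
\item[(i)] Some rational map of degree $d+\nu(f)$ buries $f$ with period $1$, $2$ or $4$. Its buried components include uncountably many points and uncountably many Jordan curves. It is hyperbolic if $f$ is.
\item[(ii)] Suppose that $g$ buries $f$, with any period, and let $\delta$ be the largest degree of $g$ on a component of the cycle. Then $\deg g\geqslant\delta+\nu(f)$.
\item[(iii)] If $f$ is indecomposable, the least degree of a map burying $f$ is exactly $d+\nu(f)$.
\end{description}
\end{thm}

\begin{cor}\label{CorUniform}
Every admissible map of degree $d$ is buried in degree at most $3d-2$, and every admissible polynomial of degree $d$ in degree at most $2d-1$. Both bounds are optimal for every $d\geqslant2$.
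\end{cor}

Periods greater than $1$ are needed. In period $1$ the proof of \textbf{(ii)} gives $\deg g\geqslant d+n$, so no cubic map buries $z^2-1$ as a fixed component. Some hypothesis is also needed in \textbf{(iii)}, since the periodic Jordan curves of a Persian carpet have return maps of unbounded degree. For decomposable maps we obtain the bounds \textbf{(i)} and \textbf{(ii)} but not the exact minimum.

Godillon derived his maps from one particular weighted tree and left open the existence problem for an arbitrary tree. The surgery behind Theorem \ref{ThmDegree} also solves this problem for expanding trees (Theorem \ref{ThmTree}).

\medskip
\textit{Organization of the paper.} Section \ref{SecEncoding} introduces the trees and states Theorem \ref{ThmTree}. Section \ref{SecConstruction} contains the surgery. Section \ref{SecProperties} proves Theorem \ref{ThmTree} and a criterion for burying. Section \ref{SecDegree} proves Theorems \ref{ThmCubic} and \ref{ThmDegree} and Corollary \ref{CorUniform}. The rational maps placed at the vertices of the trees are built in Section \ref{SecAppendix}.

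\section{Encoding by weighted dynamical trees}\label{SecEncoding}

\subsection{Sides of a Julia component}

Let $K$ be a Julia component of $g$, not a point. Then $g(K)$ is a Julia component, and $K$ is one of the finitely many components of $g^{-1}(g(K))$. A \textbf{side} of $K$ is a component $W$ of $\CC-K$; it is simply connected. Exactly one component $W^\circ$ of $W-g^{-1}(g(K))$ is not relatively compact in $W$, and $g$ maps it properly onto a side of $g(K)$, denoted by $g_*W$. We call $W$ \textbf{regular} if $W^\circ=W$. Otherwise $W^\circ$ is multiply connected, and so $g_*W$ contains a critical value.

Since $g$ is open and a Fatou domain has finitely many preimage domains, $K$ is buried if and only if $g(K)$ is. As in \cite{God}, $\JJcrit(g)$ denotes the set of Julia components that separate the postcritical set. We give it the quotient topology.

\subsection{Realization of an arbitrary tree}

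\begin{defn}
A \textbf{weighted dynamical tree} is a finite tree $T$, not a point, with vertex set $V=V_F\sqcup V_J$, a positive integer $w(e)$ for each edge $e$, and a continuous map $\tau:T\to T$. We require that $\tau$ is injective on each edge, that $\tau(V_F)\subset V_F$ and $\tau(V_J)\subset V_J$, and that each edge has an endpoint in $V_F$.

Its \textbf{transition matrix} $M$ has entry $1/w(e)$ at $(e,e')$ if $e'\subset\tau(e)$, and $0$ otherwise.
\end{defn}

A \textbf{germ} is a pair $(v,e)$ with $v$ an endpoint of $e$. The map $\tau$ acts on germs. A vertex of valence one is an \textbf{end}. A vertex of valence two whose germs have the same image is a \textbf{fold}. The spectral radius of $M$ is less than $1$ if and only if there are lengths $\ell(e)>0$ such that
\begin{equation}\label{EqLengths}
\sum_{e'\subset\tau(e)}\ell(e')<w(e)\,\ell(e)\qquad\text{for every edge }e.
\end{equation}

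\begin{defn}
The tree is \textbf{expanding} if the following hold. Every vertex in $V_J$ has valence at least $3$. The vertices in $V_F$ have connected open neighborhoods, with disjoint closures containing no other vertex, whose union $\NN$ satisfies $\tau(\overline\NN)\subset\NN$. Finally the set $\JJ(T)=\bigcap_{k\geqslant0}\tau^{-k}(T-\NN)$ is totally disconnected.

An edge is \textbf{active} if its interior meets $\JJ(T)$. The tree is \textbf{unobstructed} if the submatrix of $M$ indexed by the active edges is empty or has spectral radius less than $1$.
\end{defn}

\begin{defn}
An expanding tree \textbf{encodes} a hyperbolic rational map $g$ if:
\begin{description}
\item[(i)] there are distinct Fatou domains $O_v$, $v\in V_F$, with $g(O_v)=O_{\tau(v)}$, such that the postcritical set lies in their union and meets each of them;
\item[(ii)] there is a homeomorphism $h:\JJcrit(g)\to\JJ(T)$ with $h\circ g=\tau\circ h$, such that $K$ separates $O_v$ from $O_{v'}$ exactly when $h(K)$ separates $v$ from $v'$;
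\item[(iii)] $g|_K$ has degree $w(e)$ whenever $h(K)$ is interior to the edge $e$.
\end{description}
\end{defn}

\begin{thm}\label{ThmTree}
An expanding weighted dynamical tree encodes a rational map $g$ if and only if it is unobstructed. One can choose $g$ so that $K\in\JJcrit(g)$ is buried exactly when the orbit of $h(K)$ avoids the boundary of every component of $T-\JJ(T)$.
\end{thm}

We add three comments.
\begin{enumerate}
\item The theorem applies to every Hubbard tree, other than a point, of a hyperbolic postcritically finite polynomial $P$. Here $V_J$ is the set of branch points in $J(P)$, $V_F$ is a large enough finite invariant set of centers of Fatou domains, and $\JJ(T)=T\cap J(P)$. It also applies to trees whose dynamics respects no embedding in the plane.
\item Godillon treats the tree of one quadratic polynomial of period $4$, whose edges are all active. His condition (H2) says that it is unobstructed. His condition (H1) at the branch point turns out to be unnecessary when the degree of $g$ is not prescribed.
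\item Surgery along a tree goes back to Shishikura \cite{Shi89}, and the use of \eqref{EqLengths} follows \cite{CT,God}. Cui and Peng \cite{CP} attach tree maps to hyperbolic maps. Luo \cite{Luo} realizes tree mapping schemes, in which rational maps at the vertices are part of the data, by maps with finitely connected Fatou domains. In Theorem \ref{ThmTree} only the weighted tree is given. For Theorem \ref{ThmDegree} we need an exact degree count and vertex maps that are not hyperbolic, so we give the surgery in full.
\end{enumerate}

\section{Construction}\label{SecConstruction}

Fix a weighted dynamical tree, not necessarily expanding, with lengths satisfying \eqref{EqLengths}.

\subsection{Vertex maps}

Suppose given, for each vertex $v$, a Riemann sphere $S_v$ with distinct \textbf{marked points} $a_{v,e}$ indexed by the germs at $v$, and a non-constant rational map $R_v:S_v\to S_{\tau(v)}$. We assume:
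\begin{description}
\item[(V1)] $R_v$ maps $a_{v,e}$ to $a_{\tau(v,e)}$ with local degree $w(e)$.
\item[(V2)] For $v\in V_F$ there are open disks $\Delta_{v,e}\ni a_{v,e}$, with analytic boundaries and disjoint closures, such that the sets $P_v=S_v-\bigcup_e\Delta_{v,e}$ satisfy $R_v(P_v)\subset\inter P_{\tau(v)}$. Each critical value of $R_v$ is marked or lies in $\inter P_{\tau(v)}$.
\end{description}
An \textbf{extra point} is an unmarked point whose image is marked. Let $\kappa(v)$ be the number of unmarked critical points of $R_v$, counted with multiplicity.

\subsection{Gluing the spheres}

For $v\in V_J$ choose round disks $\Delta_{v,e}\ni a_{v,e}$ with disjoint closures, so small that these closures contain no unmarked critical value of a vertex map. Define $P_v$ as above. For every germ choose a Riemann map $\zeta_{v,e}$ from $\Delta_{v,e}$ onto the unit disk, vanishing at $a_{v,e}$.

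Let $L$ be large. For each edge $e=[v,v']$, remove the disks $\{|\zeta|\leqslant\exp(-L\ell(e))\}$ from $\Delta_{v,e}$ and $\Delta_{v',e}$, and identify the remaining annuli by $\zeta_{v,e}\zeta_{v',e}=\exp(-L\ell(e))$. This gives a Riemann sphere $X$, made of the sets $P_v$ and of annuli $C_e$ of length $L\ell(e)$. Here length means $2\pi$ times the modulus.

Fix a small $\eta>0$, independent of $L$. For $v\in V_F$ let $U_v$ be the domain obtained by adding to $P_v$ a collar of length $\eta$ in each adjacent annulus. We take $\eta$ so that $R_v(\overline{U_v})\subset\inter P_{\tau(v)}$, and we put $U=\bigcup U_v$. The components of $X-U$ are of two kinds. For each $v\in V_J$ there is the set $\Omega_v\subset S_v$ obtained by removing the disks $\{|\zeta_{v,e}|<\exp(\eta-L\ell(e))\}$. For each edge $e$ with both endpoints in $V_F$ there is a closed annulus $\Omega_e\subset C_e$.

\subsection{A branched covering of $X$}

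Let $T'$ be the subdivision of $T$ with vertex set $\tau^{-1}(V)$. Its edges inherit weights, and each is mapped onto one edge of $T$. For a new vertex $u$ inside an edge $e$, let $S_u=\CC$ be marked at $0$ and $\infty$. Let $R_u$ be $z^{w(e)}$ followed by a M\"obius map, chosen so that (V1) holds.

For every vertex $u$ of $T'$, the set $Q_u=R_u^{-1}(P_{\tau(u)})$ is the complement of disjoint disks, one around each marked or extra point. We glue these surfaces as follows.
\begin{itemize}
\item For an edge $e'=[u,u']$ of $T'$, join the corresponding boundary curves of $Q_u$ and $Q_{u'}$ by the covering of $C_{\tau(e')}$ of degree $w(e')$.
\item Consider an extra point of $S_u$, of local degree $k$. The boundary curve around it covers the boundary of a component $D$ of $X-P_{\tau(u)}$. Attach along this curve a \textbf{cap}: a disk covering $D$ with degree $k$, branched only over one freely chosen point of $D\cap U$. The preimage of that point is the center of the cap.
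\end{itemize}
Since $T'$ is a tree, we get a topological sphere $Y$ and a branched covering $R:Y\to X$. Give $Y$ the complex structure that makes $R$ holomorphic.

\subsection{Uniformization}

\begin{lem}\label{LemIdentify}
For large $L$ there is a quasiconformal homeomorphism $\psi:X\to Y$ such that $G=R\circ\psi$ has the following properties. It equals $R_v$ on $Q_v\supset\overline{U_v}$ for $v\in V_F$, and on $R_v^{-1}(\Omega_{\tau(v)})\subset\Omega_v$ for $v\in V_J$. Moreover $\bar\partial G=0$ almost everywhere outside $G^{-1}(U)$.
\end{lem}

\begin{proof}
Consider the following disjoint compact \textbf{pieces} of $Y$:
\begin{enumerate}
\item $Q_u$, when $\tau(u)\in V_F$;
\item the component $B_u$ of $R^{-1}(\Omega_{\tau(u)})$ containing $Q_u$, when $\tau(u)\in V_J$;
\item the annulus $B_{e'}$ over $\Omega_{\tau(e')}$, when both endpoints of the edge $e'$ of $T'$ map into $V_F$.
\end{enumerate}
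We identify $B_u$ with $R_u^{-1}(\Omega_{\tau(u)})\subset S_u$. Indeed both are obtained from $Q_u$ by attaching the same unbranched coverings of annuli.

\emph{Filling.} Each extra point of $S_u$ lies in a complementary disk of the piece $Q_u$ or $B_u$. The boundary of this disk also bounds a disk in the corresponding cap. Map the first disk conformally onto the second, sending the extra point to the center of the cap. Then modify this map in a collar of the boundary, to get a diffeomorphism that is the identity on the boundary. If the collar is thin, $R$ maps its image into $U$.

The \emph{filled piece}, that is the piece together with these disks of $S_u$, is thereby embedded in $Y$. The annuli $B_{e'}$ need no filling. The filled pieces are arranged along $T'$, and their complement in $Y$ consists of annuli that $R$ maps into $U$.

\emph{Placing.} We now place the filled pieces conformally in $X$. That of a vertex $v\in V$ is $S_v$ minus one disk around each marked point, and we leave it where it is. If $v\in V_F$, it enters an adjacent annulus $C_e$ to a depth bounded independently of $L$. If $v\in V_J$, the depth is $L\ell(\tau(e'))/w(e)+O(1)$, where $e'\subset e$ is the edge of $T'$ at $v$.

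Every other filled piece is an annulus belonging to some edge $e$. It embeds conformally and essentially in a round annulus of length
$$\frac L{w(e)}\sum\ell(\tau(e'))+O(1).$$
The sum is empty in case 1, runs over the two edges at $u$ in case 2, and has the single term $e'$ in case 3. In case 2 this holds because the two omitted disks, around $0$ and $\infty$, are comparable to round disks of spherical radii $\exp(-L\ell(\tau(e'))/w(e))$.

No edge of $T'$ has both endpoints over $V_J$, so each $e'\subset e$ has been counted exactly once. By \eqref{EqLengths}, for large $L$ the filled pieces fit disjointly in $C_e$, in the order and direction given by $e$. Their complement in $X$ then consists of annuli matching those of $Y$. Extending by diffeomorphisms of these annuli gives $\psi$.
\end{proof}

Shishikura's principle \cite{Shi87} states that a quasiregular map $G$ is quasiconformally conjugate to a rational map if it is holomorphic on an open set $U$ with $G(U)\subset U$, and $\bar\partial G=0$ almost everywhere outside $G^{-1}(U)$. Let $g$ be the rational map obtained. We omit the conjugacy from the notation.

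The critical points of $g$ are the unmarked critical points of the maps $R_v$, $v\in V$, with the same multiplicities. Hence
\begin{equation}\label{EqDegree}
2\deg g-2=\sum_{v\in V}\kappa(v).
\end{equation}
This sum will always be positive. The map $g$ sends extra points into $U$, and $g(\overline{U_v})\subset U_{\tau(v)}$. Therefore, if $v\in V_F$ eventually falls on a cycle of vertices of period $m$, then $\overline{U_v}$ lies in the basin of an attracting cycle of exact period $m$.

\section{Properties}\label{SecProperties}

\subsection{Exchanging dynamics}\label{SubSecExchanging}

Let $T$ be expanding and unobstructed. Inactive edges cover only inactive edges, and their weights play no role in the encoding. After increasing these weights we may assume \eqref{EqLengths}.

Take the vertex maps of Lemmas \ref{LemFatouGeneral} and \ref{LemBranch}. For $v\in V_J$ all critical values of $R_v$ are marked, so all critical values of $g$ lie in $U$. Lemma \ref{LemFatouGeneral} provides as many extra points of local degree $2$ as we wish, and we use their caps to put a critical value in every $U_v$. Thus $g$ is hyperbolic, its postcritical set lies in $U$ and meets each $U_v$, and $J(g)=\bigcap_kg^{-k}(X-U)$.

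A \textbf{block} of level $k$ is a component of $g^{-k}(X-U)$, and a \textbf{tree block} of level $k$ is a component of $\tau^{-k}(T-\NN)$. Each induces a partition of $V_F$, by distributing the sets $U_v$, or the vertices $v$, among its complementary components. A block is \textbf{separating} if this partition is not trivial.

A tree block either contains a vertex $v\in V_J$ or lies inside an edge $e$. We call $v$, or $e$, its \textbf{type}. Distinct types give distinct non-trivial partitions, because the vertices in $V_J$ are branch points. A block inducing the same partition is given the same type.

\begin{lem}\label{LemBlocks}
At each level there is a bijection between separating blocks and tree blocks. These bijections preserve types, inclusions, the dynamics, and the order of the blocks along each edge. On a block of type $e$ and positive level, $g$ has degree $w(e)$.
\end{lem}

\begin{proof}
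Level $0$ is clear. Assume the statement up to level $k$. The blocks of level $1$ other than the pieces $B_u$ and $B_{e'}$ lie in the filling disks, which miss $U$. So a separating block of level $k+1$ lies in some $B_u$ or $B_{e'}$. These pieces correspond, in the right order, to the tree blocks of level $1$.

On $B_{e'}$ the map $g$ is a covering of annuli. Each separating block in $\Omega_{\tau(e')}$ has one preimage there, which is separating, and the other blocks have no separating preimage there.

On $B_u$ we have $g=R_u$, and a block in $B_u$ is separating exactly when it separates two marked points of $S_u$. Let $B$ be the block of level $k$ and type $\tau(u)$. Each component $D$ of $S_{\tau(u)}-B$ is simply connected and contains at most one marked point. Hence $R_u$ is a power map in Riemann coordinates on each component of $R_u^{-1}(D)$. It follows that $R_u^{-1}(B)$ is connected and separates the marked points of $S_u$ from one another.

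Any other block $B'$ of level $k$ in $\Omega_{\tau(u)}$ lies in some $D$. It is separating exactly when it separates a marked point $a\in D$ from $B$. In that case it has one separating preimage for each marked point of $S_u$ over $a$, and the degree on this preimage is the weight of the germ. Otherwise it has no separating preimage in $B_u$.

Tree blocks pull back by the same rules, since $\tau$ maps each edge of $T'$ homeomorphically onto an edge of $T$. In both settings the preimages inherit inclusions and order from their images. This gives level $k+1$.
\end{proof}

A Julia component is a nested intersection of blocks. By compactness it is postcritically separating if and only if all these blocks are separating. A nested intersection of tree blocks is a point of $\JJ(T)$. Passing to inverse limits in Lemma \ref{LemBlocks} gives the homeomorphism $h$ with properties \textbf{(ii)} and \textbf{(iii)}, where $O_v$ is the Fatou domain containing $U_v$. Every tree block contains one of the next level, so any two vertices of $V_F$ are separated by a point of $\JJ(T)$. Hence the $O_v$ are distinct, and $T$ encodes $g$.

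\begin{lem}
An expanding tree that encodes a rational map is unobstructed.
\end{lem}

\begin{proof}
Since $g$ is hyperbolic, there are continua $Z_v\subset O_v$ with non-empty interior whose union $Z$ contains the postcritical set and satisfies $g(Z)\subset Z$.

For each active edge $e$ choose $K_e$ with $h(K_e)$ interior to $e$. Two sides of $K_e$ meet $Z$. In each of them choose a closed annulus in the Fatou set separating $K_e$ from the part of $Z$ in that side. We may take all these annuli disjoint. Let $\mu>0$ be the least of their moduli. They avoid the attracting cycles, so for some $m$ their preimages under $g^{km}$, $k\geqslant0$, are all disjoint.

Let $K\in\JJcrit(g)$ with $g^{km}(K)=K_e$. The degree $\delta_K$ of $g^{km}|_K$ is the product of the weights along the orbit of $h(K)$. Let $W$ be a side of $K$ meeting $Z$. Then $g_*^{km}W$ meets $Z$, for otherwise $W$ would be regular for $g^{km}$ and would map onto that side.

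The chosen annulus in $g_*^{km}W$, together with the region between it and $K_e$, avoids $Z$. It therefore lifts to an annulus in $W$, of modulus at least $\mu/\delta_K$, which avoids $Z$ and separates $K$ from $W\cap Z$. These lifts are disjoint, and each separates two of the continua $Z_v$. By Gr\"otzsch's inequality $\sum_{k,e,K}1/\delta_K$ is finite. This is the sum of all entries of the powers $M_0^{km}$, where $M_0$ is the active submatrix. So the spectral radius of $M_0$ is less than $1$.
\end{proof}

\subsection{Topology of buried Julia components}

\begin{proof}[End of the proof of Theorem \ref{ThmTree}]
Let $g$ be the map constructed in Section \ref{SubSecExchanging}. Every Fatou domain eventually maps onto some $O_v$, and every component of $T-\JJ(T)$ eventually maps into one containing some $v\in V_F$. So it suffices to show that $K$ meets $\partial O_v$ if and only if no point of $\JJ(T)$ separates $h(K)$ from $v$. By Lemma \ref{LemBlocks}, the second condition means that no element of $\JJcrit(g)$ separates $K$ from $O_v$.

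This clearly holds if $K$ meets $\partial O_v$. If it does not, the boundary of the component of $\CC-O_v$ containing $K$ lies in a Julia component $K'\neq K$ which separates $K$ from $O_v$. Some side of $K$ contains postcritical points and misses the connected set $O_v\cup K'$. Hence $K'\in\JJcrit(g)$.
\end{proof}

We return to the general setting of Section \ref{SecConstruction}.

\begin{lem}[Burying criterion]\label{LemBury}
Let $x\in V_J$ have period $p$. Suppose that the vertex maps around its cycle compose to a centered admissible map $f:S_x\to S_x$, and that the marked points of $S_x$ are the attracting periodic points of $f$. Suppose that for each edge $e=[x,v]$, the vertex $v$ falls on a cycle whose period does not divide the period of the germ $(x,e)$. Then for large $L$ the map $g$ buries $f$ with period $p$.
\end{lem}

\begin{proof}
For large $L$ the set $\Omega_x$ is a neighborhood of $K=J(f)$, and each of its boundary curves surrounds a marked point inside its immediate basin. By Lemma \ref{LemIdentify}, $f^{-1}(\Omega_x)\subset\Omega_x$ and $g^p=f$ on $f^{-1}(\Omega_x)$. The inclusion of $\Omega_x$ in $X$ extends to a quasiconformal map $S_x\to X$. The sets $g^j(K)$, $0\leqslant j<p$, lie in distinct components of $X-U$. It remains to show that $K$ is a buried Julia component.

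Since $f$ is centered, the iterated preimages of $\partial\Omega_x\subset\overline U$ form, in each Fatou domain of $f$, a sequence of Jordan curves that surround the center and tend to the boundary. These curves lie in the Fatou set of $g$ and eventually enter $U$. They accumulate on every point of $K$, whose orbit never enters $U$, so $K\subset J(g)$. A continuum containing $K$ and entering a side of $K$ crosses one of the curves. So $K$ is a Julia component.

Suppose that a Fatou domain has a boundary point on $K$. Then it contains all but finitely many of the curves in some side. Applying an iterate of $g^p$, we find a Fatou domain $O$ with the same property in the side of a marked point $a_{x,e}$, where $e=[x,v]$. Let $N$ be the period of $(x,e)$. The curves $\gamma_0,\gamma_1,\dots$ of this side satisfy $\gamma_0\subset\partial U_v$ and $g^N(\gamma_{k+1})=\gamma_k$. Hence $g^N(O)=O$ and $O\supset\overline{U_v}$. The cycle attracting $U_v$ then has period dividing $N$, a contradiction.
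\end{proof}

\section{The least degree}\label{SecDegree}

Let $f$ be admissible of degree $d$, with $n$ attracting cycles. We may assume that $f$ is centered. In the trees below every vertex in $V_F$ has valence at most two, and every cycle in $V_F$ contains an end. Lemma \ref{LemFatouMinimal} then provides maps $R_v$, $v\in V_F$, with
\begin{equation}\label{EqKappa}
\kappa(v)=\begin{cases}w-1&\text{at an end,}\\ w+w'&\text{at a fold,}\\ |w-w'|&\text{otherwise,}\end{cases}
\end{equation}
where $w,w'$ are the weights of the adjacent edges. We specify $\tau$ on vertices only; it maps each edge homeomorphically onto the path joining the images of its endpoints.

\subsection{Fringes}

Suppose that a cycle of vertices in $V_J$ is given with its vertex maps. Let $b_0,\dots,b_{N-1}$ be a periodic orbit of these maps, with $b_k\in S_{x(k)}$ of local degree $m_k$. Assume that $m_k\geqslant2$ for some $k\neq0$. The \textbf{fringe} of this orbit consists of $N$ paths, attached with marked points $b_k$:
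\begin{align*}
H_0&:\quad x(0)\edge{}c_{2N}\edge{}c_0\edge{}c_N,\\
H_k&:\quad x(k)\edge{}c_{N+k}\edge{}c_{2N+k}\edge{}c_k\qquad(0<k<N).
\end{align*}
The new vertices lie in $V_F$, and $\tau(c_i)=c_{i+1}$ with indices modulo $3N$. The edges of $H_k$ have weight $m_k$, except that $[c_0,c_N]$ has weight $1$. A fringe has three properties.
\begin{description}
\item[(F1)] It is invariant, and its transition matrix has spectral radius less than $1$. Indeed, under $\tau^N$ the three edges of $H_0$ cover one another according to the matrix
$$\begin{pmatrix}1&1&0\\0&0&1\\0&1&1\end{pmatrix}.$$
Its spectral radius is $(1+\sqrt5)/2<2$, while the product of the weights along each passage is at least $2$.
\item[(F2)] Its only fold is $c_0$, and its ends are $c_1,\dots,c_N$. By \eqref{EqKappa} it contributes $2+\sum_k(m_k-1)$ to the sum \eqref{EqDegree}. Marking the points $b_k$ removes $\sum_k(m_k-1)$ from that sum. So a fringe raises the degree by exactly one.
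\item[(F3)] Its germs at the vertices $x(k)$ have period $N$, and the $c_i$ have period $3N$. So these germs satisfy the hypothesis of Lemma \ref{LemBury}.
\end{description}

\subsection{Three trees}

\paragraph{Case 1: $f$ has no attracting fixed point.}
Take one fixed vertex $x\in V_J$ with $R_x=f$, and attach a fringe for each attracting cycle. Each cycle has period at least $2$, so it can be numbered with a critical point at an index $k\neq0$. By (F1)--(F3), the map $g$ has degree $d+n$ and buries $f$ with period $1$.

\paragraph{Case 2: $n=1$ and the attracting cycle is a fixed point.}
Let $m\geqslant2$ be the local degree at this point. Take a fixed vertex $\alpha\in V_J$ with $R_\alpha=\widehat f$, and attach the fringe of $(b_0,b_1,b_2)=(0,1,\infty)$. Its local degrees are $(1,2,2)$.

Add two vertices $x_0,x_1\in V_J$, exchanged by $\tau$, with $R_{x_0}=f$ and $R_{x_1}=\mathrm{id}$. Attach them by an edge $[c_2,x_0]$ of weight $m$ and an edge $[c_3,x_1]$ of weight $1$, both marked by the attracting fixed point. The first edge maps onto the second. The second maps onto the path from $c_4$ through $\alpha$ to $x_0$. No fold is created, and $c_1$ is still an end.

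The transition matrix is block triangular, and the new diagonal block has spectral radius $m^{-1/2}<1$. The contributions of $c_0,c_1,c_2,x_0$ to \eqref{EqDegree} add up to
$$2+1+(m-2)+(2d-1-m)=2d,$$
and all others vanish. So $\deg g=d+1$. The germ at $x_0$ has period $2$ and $c_2$ has period $9$. By Lemma \ref{LemBury}, $g$ buries $f$ with period $2$.

\paragraph{Case 3: $n\geqslant2$ and $f$ has an attracting fixed point $a$.}
We will bury the basin of $a$ without giving it a fringe. Let $m\geqslant2$ be the local degree at $a$. Take a cycle $x_0\mapsto x_1\mapsto x_2\mapsto x_3\mapsto x_0$ in $V_J$, with $R_{x_2}=f$ and the other three maps equal to the identity. Each attracting cycle of $f$ other than $a$, of period $q$, gives an orbit of period $4q$. Number it with $b_0\in S_{x_0}$ and attach its fringe. From now on $N$, $H_k$ and $c_i$ refer to one of these $n-1$ fringes.

Add a fixed vertex $\alpha\in V_J$ with $R_\alpha=\widehat f$, six vertices $y_1,\dots,y_6\in V_F$, and ten edges:
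\begin{gather*}
\alpha\edge{A_0}y_3\edge{B_0}x_0,\qquad\qquad c_N\edge{B_3}y_4\edge{C_3}x_3,\\
\alpha\edge{A_1}y_2\edge{B_1}y_6\edge{C_1}x_1,\qquad\qquad
\alpha\edge{A_2}y_1\edge{B_2}y_5\edge{C_2}x_2.
\end{gather*}
The result is a tree. Put $\tau(y_1)=c_N$ and $\tau(y_{i+1})=y_i$. The germs of $A_0,A_1,A_2$ at $\alpha$ are marked by $0,1,\infty$, and the new germ at each $x_j$ is marked by $a$. The table gives the weights, the new edges contained in each image, and a choice of lengths.
$$\begin{array}{c|c|l|c|c}
e&w(e)&\text{new edges in }\tau(e)&\ell(e)&\text{their total length}\\ \hline
A_0&1&A_1&28&26\\
B_0&1&B_1,C_1&72&70\\
A_1&2&A_2&26&51\\
B_1&2&B_2&32&63\\
C_1&1&C_2&38&37\\
A_2&2&A_0,B_0&51&100\\
B_2&2&B_3&63&125\\
C_2&m&C_3&37&73\\
B_3&1&C_1,B_1,A_1,A_0&125&124\\
C_3&1&B_0&73&72
\end{array}$$
In addition $\tau(A_2)$ contains $H_0$, and $\tau(B_3)$ contains the first edge of $H_1$. In each row the last entry is less than $w(e)\ell(e)$. The transition matrix is block triangular, so by (F1) its spectral radius is less than $1$.

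Neither $c_N$ nor any $y_i$ is a fold, and $\kappa(c_N)$ is still $0$. Among the new vertices only $y_5$ and $y_6$ contribute to \eqref{EqDegree}, with $m-2$ and $1$. This makes up exactly for the $m-1$ removed by marking $a$ in $S_{x_2}$. By (F2), $\deg g=d+n-1$.

The germ $(x_0,B_0)$ has period $4$, and $y_3$ falls on a cycle of period $3N\geqslant12$. By (F3) and Lemma \ref{LemBury}, $g$ buries $f$ with period $4$.

The ten central edges subdivide Godillon's tree. When $n=2$, the return map at $x_0$ fixes one germ and permutes the others cyclically. This is the pattern of the evil branch points of Bruin and Schleicher \cite{BS}.

\medskip
The next lemma completes the proof of Theorem \ref{ThmDegree}\textbf{(i)}.

\begin{lem}[Points and Jordan curves]
In each case, for large $L$, the buried components of $g$ include uncountably many points and uncountably many Jordan curves. If $f$ is hyperbolic, so is $g$.
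\end{lem}

\begin{proof}
A critical point of $g$ either maps into $U$ or is an unmarked critical point of $f$. In the latter case, if it lies in $J(f)$, it stays in the buried cycle. Otherwise it is a center, so its orbit under the vertex maps reaches an extra point. For large $L$ the map $g$ follows this finite orbit and then enters $U$. This proves the last claim. It also shows that the closure of the postcritical set misses the interior of every annulus $\Omega_e$.

Let $e=[c_0,c_N]$. Under $\tau^{2N}$ this edge covers itself twice, through edges with both endpoints in $V_F$. So the interior of $\Omega_e$ contains two disjoint essential closed annuli, each covering $\Omega_e$ under $g^{2N}$. The non-escaping set of such a system is a Cantor set of Jordan curves \cite{McM,PT00}. Each curve is a nested intersection of annuli bounded by curves in the Fatou set, so it is a Julia component. All but countably many are approached by others from both sides, and these are buried.

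Let $j$ be the least positive index such that $c_{j+1}$ is not an end. In the three cases $j$ is $N$, $1$ and $N-1$. One germ at $c_{j+1}$ is not the image of the germ at $c_j$, and it points towards a vertex of the buried cycle. Its marked point has an extra preimage in $S_{c_j}$. The closed filling disk $D$ around this preimage lies in the interior of an annulus $\Omega_{e'}$. It meets $J(g)$, and $g(\partial D)\subset U$.

All inverse branches of the iterates of $g$ are univalent near $D$. Their images shrink, since $D$ meets $J(g)$. Hence for every large $k$, two branches of $g^{-k}$ map $D$ onto disjoint disks in its interior. Choose $k$ not divisible by $3N$. The two branches define a Cantor set. Each of its points is a Julia component, surrounded by arbitrarily small preimages of $\partial D$. Suppose that one of them lies on the boundary of a Fatou domain. As in Lemma \ref{LemBury}, the Fatou domain containing $\partial D$ is then fixed by $g^k$. This is impossible, because $\partial D$ is attracted by a cycle of period $3N$.
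\end{proof}

\subsection{The lower bound}

Now let $g$ be any rational map burying $f$. Let $K_0,\dots,K_{p-1}$ be the cycle, indexed modulo $p$. Let $\delta_j$ be the degree of $g$ on $K_j$, and $\delta=\max\delta_j$. Since $\prod\delta_j=d$, we have $\delta\geqslant2$. The next two lemmas prove Theorem \ref{ThmDegree}\textbf{(ii)}.

\begin{lem}
We have $\deg g\geqslant\delta+n-1$. If $p=1$, or if $f$ has no attracting fixed point, then $\deg g\geqslant\delta+n$.
\end{lem}

\begin{proof}
Call a side of $K_j$ \emph{occupied} if it contains some $K_i$, and \emph{empty} otherwise. Distinct empty sides are disjoint. Indeed an empty side of $K_i$ lies, for $j\neq i$, in the side of $K_j$ containing $K_i$.

If $p=1$ no side is occupied. If $p\geqslant2$, some $K_j$ has only one occupied side. To see this, take an occupied side $W$, say of $K_i$, containing the fewest components of the cycle, and take $K_j\subset W$. A side of $K_j$ that does not contain $K_i$ lies in $W$ and contains fewer components, so it is empty.

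An attracting cycle of $f$ of period $q$ gives a cycle of sides under $g_*$, with $q$ sides at each $K_j$. By the previous paragraph, at most one of these $n$ cycles consists of occupied sides only, and this requires $q=1$ and $p\geqslant2$. Let $s$ be the number of the other cycles. We show that $\deg g\geqslant\delta+s$.

Every cycle of sides contains an irregular side. Otherwise its sides would be Fatou domains by Montel's theorem, and $K_0$ would not be buried. Moreover the image of a regular occupied side is occupied. So, going backwards along the cycle from an empty side, we meet only empty sides before the first irregular one. Each of the $s$ cycles therefore contains an empty side $E_i$ which is the image of an irregular side. In particular $g^{-1}(E_i)$ has a multiply connected component.

Choose closed Jordan disks $E_i'\subset E_i$ whose interiors contain all the critical values in $E_i$. They are disjoint, and each $g^{-1}(E_i')$ has a component with at least two boundary curves. Put $\Sigma=\CC-\bigcup E_i'$. The complement of disjoint connected compact surfaces in the sphere, with $r_1,r_2,\dots$ boundary curves, has $1+\sum(r_i-1)$ components. Hence $g^{-1}(\Sigma)$ has at least $s+1$ components. Each maps properly onto $\Sigma$. As $\Sigma$ contains all the $K_j$, one of them has degree at least $\delta$.
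\end{proof}

\begin{lem}
We have $\deg g\geqslant\delta+1$.
\end{lem}

\begin{proof}
Otherwise we may number the cycle so that $g^{-1}(K_1)=K_0$. Then
\begin{equation}\label{EqConnected}
\text{every domain containing $K_1$ has a connected preimage.}
\end{equation}
For a continuum $\Gamma$ in the Fatou set, let $I(\Gamma)$ be the complement of the component of $\CC-\Gamma$ containing $K_0$. Two facts follow from \eqref{EqConnected}. If $\Gamma$ separates $J(g)$, so does $g(\Gamma)$. Also $g(I(\Gamma))\subset I(g(\Gamma))$, unless $g(\Gamma)$ separates $K_0$ from $K_1$.

Since $J(g)$ is disconnected, some Jordan curve in the Fatou set separates it. By these two facts and Montel's theorem, infinitely many of its iterates separate $K_0$ from $K_1$. Their diameters do not tend to $0$, and they do not lie in Siegel disks. By Sullivan's theorem and the classification of periodic Fatou domains, some Herman ring separates $K_0$ from $K_1$.

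Choose a cycle $\mathcal C$ of invariant curves avoiding the critical values, one in each ring of this cycle of rings. For $\Gamma\in\mathcal C$ the map $g|_\Gamma$ has degree one. So, by \eqref{EqConnected}, $g$ maps $I(\Gamma)$ homeomorphically onto the closed disk bounded by $g(\Gamma)$ that misses $K_1$.

Among the curves of $\mathcal C$ separating $K_0$ from $K_1$, let $\Gamma$ be the nearest to $K_0$. Let $\Gamma'=g^m(\Gamma)$, $m\geqslant1$, be its first iterate that separates them again. Then $g^m$ maps $I(\Gamma)$ homeomorphically onto the closure of $\CC-I(\Gamma')$. We have $\Gamma'\neq\Gamma$, because a rotation does not exchange the two sides of an invariant curve.

Extend $g^m|_{I(\Gamma)}$ to a homeomorphism $\sigma$ of $\CC$. Let $D_0$ be the closure of $\CC-I(\Gamma)$, and $D_k=\sigma^k(D_0)$. The disk $D_1=I(\Gamma')$ misses $D_0$. As long as $D_0,\dots,D_k$ are disjoint, the disks $D_1,\dots,D_{k+1}$ are disjoint and bounded by curves of $\mathcal C$. Since $\mathcal C$ is finite, there is a first $k\geqslant1$ for which $D_{k+1}$ meets $D_0$. These two disks miss $D_1$ and have equal or disjoint boundaries, so one contains the other.

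Now $g^m$ maps $\Sigma=\CC-(D_0\cup\dots\cup D_k)$ conformally onto $\Sigma'=\CC-(D_1\cup\dots\cup D_{k+1})$. One of these domains contains the other, and the inclusion is a homotopy equivalence. A strict inclusion would strictly decrease the length of the shortest closed hyperbolic geodesic. So $\Sigma'=\Sigma$, and $\Sigma$ lies in the Fatou set. Then $\Gamma$ and $\Gamma'$ lie in the same Herman ring, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDegree}\textbf{(iii)}]
We must show that $\delta=d$. Remove from finitely many Fatou domains of the centered map $f$ a closed disk around the center. For large enough disks we get a domain $\Sigma$ such that the conjugacy holds on $f^{-1}(\Sigma)$. Each removed disk contains at most one critical value. So the monodromy group of $f$ over $\Sigma$ is its full monodromy group, which is primitive since $f$ is indecomposable. The conjugacy factors $f:f^{-1}(\Sigma)\to\Sigma$ into proper maps of degrees $\delta_0,\dots,\delta_{p-1}$. Hence all but one of these degrees equal $1$.
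\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCubic}]
A quadratic map has at most two attracting cycles. If at most one has period greater than $1$, then $\nu(f)=1$ and Theorem \ref{ThmDegree}\textbf{(i)} gives a cubic map. Otherwise $\nu(f)=2$ and it gives a quartic map. In that case each of the two cycles yields, for $f^k$, either a cycle of period greater than $1$ or at least two fixed points. So $\nu(f^k)\geqslant2$, and any map burying $f^k$ has degree at least $4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorUniform}]
In general $\nu(f)\leqslant n\leqslant2d-2$. For a polynomial, $n\leqslant d$ and $\infty$ is an attracting fixed point, so $\nu(f)\leqslant d-1$.

In each degree there is a map with $2d-2$ distinct super-attracting cycles, all of large period \cite{GOV}. It has $\nu=2d-2$. The polynomial $z(d-z^{d-1})/(d-1)$ fixes its $d-1$ simple finite critical points, and has $\nu=d-1$. Both maps are centered. Their monodromy groups are transitive and generated by transpositions, hence are full symmetric groups. So both are indecomposable, and Theorem \ref{ThmDegree}\textbf{(iii)} applies.
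\end{proof}

\section{Appendix}\label{SecAppendix}

\subsection{Maps at the vertices of $V_F$}

\begin{lem}\label{LemFatouMinimal}
Suppose that every vertex in $V_F$ has valence at most two, and that every cycle in $V_F$ contains an end. Then there are maps $R_v$, $v\in V_F$, satisfying \emph{(V1)}, \emph{(V2)} and \eqref{EqKappa}.
\end{lem}

\begin{proof}
Suppose that $S_{\tau(v)}$ and $P_{\tau(v)}$ have been chosen. At an end, start from $z^w$, marked at $\infty$. At a fold, start from $z^w+z^{-w'}$, marked at $\infty$ and $0$. Otherwise start from $z^{w'}(z-1)^{w-w'}$ with $w\geqslant w'$, marked at $\infty$ and $0$. These maps have the numbers of unmarked critical points given in \eqref{EqKappa}.

Postcompose with an orientation preserving homeomorphism onto $S_{\tau(v)}$ that sends the images of the marked points to the required marked points, and all other critical values into $\inter P_{\tau(v)}$. Pulling back the complex structure defines $S_v$ and $R_v$. The set $R_v^{-1}(\inter P_{\tau(v)})$ is the complement of disjoint closed disks, one around each marked or extra point. In it choose $P_v$ with analytic boundary: a closed disk if $v$ is an end, and otherwise a closed annulus separating the two marked points.

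For a cycle, start at an end $v_0$, with $S_{v_0}=\CC$ marked at $\infty$ and $P_{v_0}$ the closed unit disk. Go backwards around the cycle. The last step produces a new copy of $S_{v_0}$. Identify the original with this copy by a M\"obius map that respects the marked point and sends the unit disk into $R_{v_0}^{-1}(\inter P_{\tau(v_0)})$. Then continue backwards to the preperiodic vertices.
\end{proof}

\begin{lem}\label{LemFatouGeneral}
For any weighted dynamical tree there are maps $R_v$, $v\in V_F$, satisfying \emph{(V1)} and \emph{(V2)}. They can be given any finite number of extra points of local degree $2$ with prescribed images.
\end{lem}

\begin{proof}
Take $S_v=\CC$, with finite marked points and small disks $\Delta_{v,e}$, so that $\infty\in\inter P_v$. Let the points $z_i$ be the marked points together with the desired extra points, placed inside these disks. Let $k_i$ and $z_i'$ be their required local degrees and images. Put $B=\prod(z-z_i)^{k_i}$. Choose a polynomial $A$ of smaller degree with $A\equiv z_i'$ modulo $(z-z_i)^{k_i}$, and set $R_v=A+tB$.

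For large $t$ the local degree at $z_i$ is $k_i$. As $t\to\infty$, $R_v$ tends to $\infty$ uniformly on $P_v$. The finite critical points other than the $z_i$ tend to zeros of $B'$ at which $B\neq0$, so their images tend to $\infty$ too.
\end{proof}

\subsection{Maps at the branch points}

The following proof combines the blowing up of an arc, due to Pilgrim and Tan \cite{PT98}, with a fixed point argument modeled on that of DeMarco, Koch and McMullen \cite{DKM}.

\begin{lem}\label{LemBranch}
If every vertex in $V_J$ has valence at least $3$, there are maps $R_v$, $v\in V_J$, satisfying \emph{(V1)}, all of whose critical values are marked.
\end{lem}

\begin{proof}
Consider a sphere with marked points $a_1,\dots,a_r$, where $r\geqslant3$. We first build a covering by a sphere, branched only over these points, that realizes at distinct points any finite list of pairs (marked image, local degree).

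Draw a Jordan curve through the $a_i$ in cyclic order, and start from the identity. At each stage the preimage of the curve is a graph. To blow up an edge of this graph, slit it and insert a copy of the target sphere slit along the image edge. This raises the local degree by one at the two endpoints, leaves the other vertices unchanged, and creates a vertex of local degree one over each other marked point.

In particular, blowing up an edge over $[a_{i-1},a_i]$ creates an adjacent edge over $[a_i,a_{i+1}]$ whose second endpoint $y$ is new. We may continue from this new edge. Alternatively we may blow it up $k-1$ times, set $y$ aside with local degree $k$, and continue from the former edge. Vertices set aside are never touched again, so any list can be realized.

For each $v\in V_J$ take such a covering $\beta_v$ of $S_{\tau(v)}=\CC$. We require a point $y_{v,e}$ of local degree $w(e)$ over $a_{\tau(v,e)}$ for each germ at $v$, and three further points over marked points. Let the family $\mathbf a$ of all marked points vary in a product $\Pi$ of small disjoint closed disks. Moving the critical values and uniformizing gives rational maps $\beta_{v,\mathbf a}$ that depend continuously on $\mathbf a$, normalized so that the three further points are $0,1,\infty$. If $\Pi$ is small, each $y_{v,e}(\mathbf a)$ stays in a closed disk $D_{v,e}\subset\C-\{0,1\}$.

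The Latt\`es map $\Lambda(z)=(1-2/z)^2$ has postcritical set $\{0,1,\infty\}$ and Julia set $\CC$. So for large $k$, some branch $\xi_{v,e}$ of $\Lambda^{-k}$ maps $D_{v,e}$ into the factor of $\Pi$ indexed by $(v,e)$. By Brouwer's theorem the map $\mathbf a\mapsto(\xi_{v,e}(y_{v,e}(\mathbf a)))$ has a fixed point in $\Pi$. For this marking, the maps $R_v=\beta_{v,\mathbf a}\circ\Lambda^k$ have the required properties.
\end{proof}

\begin{thebibliography}{DKM20}
\addcontentsline{toc}{section}{References}

\bibitem[BC12]{BC} X. Buff and A. Ch\'eritat, \emph{Quadratic Julia sets with positive area}, Ann. of Math. 176 (2012).

\bibitem[BS08]{BS} H. Bruin and D. Schleicher, \emph{Admissibility of kneading sequences and structure of Hubbard trees for quadratic polynomials}, arXiv:0801.4662.

\bibitem[CG93]{CG} L. Carleson and T. W. Gamelin, \emph{Complex Dynamics}, Springer, 1993.

\bibitem[CP19]{CP} G. Cui and W. Peng, \emph{On the cycles of components of disconnected Julia sets}, arXiv:1904.04541.

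\bibitem[CT11]{CT} G. Cui and Tan Lei, \emph{A characterization of hyperbolic rational maps}, Invent. Math. 183 (2011).

\bibitem[DKM20]{DKM} L. DeMarco, S. Koch and C. T. McMullen, \emph{On the postcritical set of a rational map}, Math. Ann. 377 (2020).

\bibitem[God15]{God} S. Godillon, \emph{A family of rational maps with buried Julia components}, Ergodic Theory Dynam. Systems 35 (2015); arXiv:1304.3881.

\bibitem[GOV17]{GOV} T. Gauthier, Y. Okuyama and G. Vigny, \emph{Hyperbolic components of rational maps: quantitative equidistribution and counting}, arXiv:1705.05276.

\bibitem[Luo20]{Luo} Y. Luo, \emph{On hyperbolic rational maps with finitely connected Fatou sets}, arXiv:2004.02797.

\bibitem[McM88]{McM} C. T. McMullen, \emph{Automorphisms of rational maps}, in Holomorphic Functions and Moduli I, MSRI Publ. 10, Springer, 1988.

\bibitem[PT98]{PT98} K. Pilgrim and Tan Lei, \emph{Combining rational maps and controlling obstructions}, Ergodic Theory Dynam. Systems 18 (1998).

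\bibitem[PT00]{PT00} K. Pilgrim and Tan Lei, \emph{Rational maps with disconnected Julia set}, Ast\'erisque 261 (2000).

\bibitem[Shi87]{Shi87} M. Shishikura, \emph{On the quasiconformal surgery of rational functions}, Ann. Sci. \'Ecole Norm. Sup. 20 (1987).

\bibitem[Shi89]{Shi89} M. Shishikura, \emph{Trees associated with the configuration of Herman rings}, Ergodic Theory Dynam. Systems 9 (1989).

\bibitem[WY20]{WY} Y. Wang and F. Yang, \emph{Julia sets as buried Julia components}, Trans. Amer. Math. Soc. 373 (2020); arXiv:1707.04852.

\end{thebibliography}

\end{document}
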